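\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{\bf Stable vacuum $f(R)$ thick branes with Gaussian and general warp functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct thick branes in five-dimensional $f(R)$ gravity without matter that have $f_R>0$, carry a normalizable massless graviton, and are linearly stable against tensor, vector and scalar fluctuations. When $f$ may have several branches, we find the necessary and sufficient condition for an asymptotically concave warp function to be such a brane. Every concave one satisfies it. For the Gaussian warp function exactly one theory works, and we give it in closed form. We also give exact stable branes with a single-valued $f$. One is flat and asymptotically $AdS_5$, with a finite step in the curvature but no thin shell. The others are analytic, $Z_2$ symmetric and geodesically complete, with an $AdS_4$ world volume.
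\end{abstract}

\section{Introduction}
Kaluza--Klein theories hide an extra dimension by making it small. Brane world models instead confine matter to a hypersurface \cite{RuSh,ADD}. Randall and Sundrum showed that gravity can then look four-dimensional even if the extra dimension is infinite, provided that it is warped \cite{RS}. Their brane has zero width. Smooth versions are usually supported by a bulk scalar field \cite{DFGK,Gremm,Csaki}, and their fluctuations are well understood \cite{Gio,KKS}.

Since $f(R)$ gravity contains a scalar of its own \cite{BC}, it can support a thick brane with no matter at all. Numerical solutions were found in \cite{Dzh}. Liu, L\"u and Wang \cite{LLW} obtained exact ones and observed that $f$ follows from a linear second-order equation. More examples appear in \cite{ZL,Guo19}. Hashemi and Riazi \cite{HR} showed that the Gaussian warp function solves a two-parameter family of vacuum theories, each with two branches that meet at the maximal curvature. Curved branes with constant bulk curvature were studied in \cite{Guo24}, where the $AdS_4$ brane has no massless graviton.

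The stability of these solutions is less clear than their existence. Ref.~\cite{HR} treats only tensor modes, and for the Lagrangian singled out there $F=f_R$ changes sign on the brane. The strongest claim is that of Zhong and Liu \cite{ZL}, who argue that two particular branes are stable in all sectors. However, their scalar operator is singular at the centre, where $F$ has a turning point. For a compact extra dimension, Lesgourgues and Sorbo \cite{LS} showed that a turning point of the scalar produces a tachyon, and we shall see that the same happens here. One must therefore ask which vacuum branes, if any, are stable.

We call a brane \emph{stable} if $F>0$ and the four-dimensional masses of all its linear fluctuations obey $m^2\ge0$. We call a warp function $e^{2A(y)}$ \emph{admissible} if $A$ is smooth, $A\to-\infty$ as $y\to\pm\infty$, and $\ddot A<0$ for large $|y|$. Our results are the following.
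\begin{itemize}
\item[(I)] Let $f$ be allowed to have branches, as in \cite{HR}. An admissible warp function is a stable flat vacuum brane of some theory if and only if it satisfies condition (\ref{crit}) below. This holds whenever $\ddot A\le0$. The graviton is then localized, and it is the only normalizable massless mode. For the Gaussian the theory is unique up to normalization, and it is given by (\ref{fG}).
\item[(II)] There is a smooth single-valued $f$ with $f_R>0$ that has a stable flat vacuum brane with a localized massless graviton. The curvature is bounded and both ends are asymptotically $AdS_5$. The Ricci scalar jumps across one hypersurface, which carries no source.
\item[(III)] There is a one-parameter family of single-valued analytic theories, each with an elementary, $Z_2$ symmetric, geodesically complete and stable $AdS_4$ brane. Its graviton is normalizable, exactly massless and separated from the other modes by a gap.
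\end{itemize}
The reconstruction of $f$ from the warp function is taken from \cite{LLW,ZL,HR}, and the stability of flat Einstein--scalar walls with a monotonic scalar is known \cite{DFGK,Gio,LS}. To our knowledge, the classification (I) and the solutions (II) and (III) are new.

Section \ref{sec:model} presents the model and determines when $F$ can be positive and monotonic. Section \ref{sec:tensor} treats tensor and vector modes and the localization of gravity. Section \ref{sec:scalar} treats scalar modes in the Einstein frame and completes the proof of (I). Sections \ref{sec:flat} and \ref{sec:ads} prove (II) and (III).

\section{The Model and the $f(R)$ Solution}\label{sec:model}
We set $\kappa_5=1$ and write the action in Legendre form \cite{OH},
\begin{equation}\label{action}
S=\frac12\int\dd^4x\,\dd y\sqrt{-g}\,\big[FR-U(F)\big],
\end{equation}
where $U$ is smooth on an open interval containing the values of $F$. With $f=FR-U$, the field equations are $R=U_F$ and
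\begin{equation}\label{eom}
FR_{AB}-\tfrac12fg_{AB}+(g_{AB}\Box-\nabla_A\nabla_B)F=0 .
\end{equation}
The curve $F\mapsto(R,f)$ satisfies $\dd f=F\,\dd R$. Where $U_{FF}\neq0$ it is the graph of a function, and (\ref{action}) is ordinary metric $f(R)$ gravity. At a simple zero of $U_{FF}$, two branches of $f$ meet through a term $\pm|R-R_0|^{3/2}$, while the action (\ref{action}) stays regular. This is what we mean by a theory with branches. The Lagrangians of \cite{HR} have this structure.

The metric is
\begin{equation}
\dd s^2=e^{2A(y)}\hat g_{\mu\nu}\dd x^\mu\dd x^\nu+\dd y^2=a^2(z)\big(\hat g_{\mu\nu}\dd x^\mu\dd x^\nu+\dd z^2\big),
\end{equation}
with $\hat R_{\mu\nu}=3K\hat g_{\mu\nu}$. A flat brane has $K=0$, and an $AdS_4$ brane of unit radius has $K=-1$. Dots denote $\dd/\dd y$ and primes denote $\dd/\dd z$. The Ricci scalar and the two independent components of (\ref{eom}) give
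\begin{align}
R&=12Ke^{-2A}-8\ddot A-20\dot A^2,\label{R}\\
f&=8\dot A\dot F-8(\ddot A+\dot A^2)F,\label{f}\\
0&=\ddot F-\dot A\dot F+3(\ddot A+Ke^{-2A})F.\label{F}
\end{align}
Conversely, let $F$ solve (\ref{F}) and define $f$ by (\ref{f}). Then
\begin{equation}\label{U}
U=FR-f=12(Ke^{-2A}-\dot A^2)F-8\dot A\dot F,\qquad \dot U=R\dot F,\qquad \dot f=F\dot R .
\end{equation}
If $\dot F$ has no zero, this defines a smooth function $U(F)$ with $U_F=R$, and the metric is a vacuum solution of that theory.

Now take $K=0$ and an admissible warp function. Eq.~(\ref{F}) becomes
\begin{equation}\label{SL}
\frac{\dd}{\dd y}\big(e^{-A}\dot F\big)=-3\ddot Ae^{-A}F .
\end{equation}
We want solutions with $F>0$ and $\dot F\neq0$. As in classical Sturm theory, define
\begin{equation}\label{gamma}
\gamma_-(y_0)=\inf_\chi\int_{-\infty}^{y_0}e^{-A}\big(\dot\chi^2-3\ddot A\chi^2\big)\dd y ,
\end{equation}
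where $\chi$ runs over Lipschitz functions of bounded support with $\chi(y_0)=1$. Define $\gamma_+(y_0)$ in the same way on $[y_0,\infty)$. We claim that the desired solution exists if and only if
\begin{equation}\label{crit}
\gamma_-(y_0)>0\ \text{ for all }y_0,\qquad\text{or}\qquad\gamma_+(y_0)>0\ \text{ for all }y_0 .
\end{equation}
The two cases correspond to $\dot F>0$ and $\dot F<0$. They are mirror images, so we treat the first.

If $F>0$ solves (\ref{SL}), integration by parts turns the integral in (\ref{gamma}) into
\begin{equation}
\int_{-\infty}^{y_0}e^{-A}\Big(\dot\chi-\frac{\dot F}{F}\chi\Big)^2\dd y+e^{-A}\frac{\dot F}{F}\Big|_{y_0}.
\end{equation}
Hence $\dot F>0$ implies $\gamma_->0$. For the converse, let $F_L$ solve (\ref{SL}) with $F_L(-L)=0$ and $\dot F_L(-L)>0$. As long as $F_L(y_0)>0$, we may take $\chi=F_L/F_L(y_0)$ on $[-L,y_0]$ and $\chi=0$ to the left. This gives $e^{-A}\dot F_L\ge\gamma_-F_L$ at $y_0$, so $F_L$ stays positive and increasing for all $y>-L$. Normalize $(F_L(0),\dot F_L(0))$ to unit length and take a convergent subsequence as $L\to\infty$. The limit is a nontrivial solution with $F\ge0$ and $e^{-A}\dot F\ge\gamma_-F$. A zero of $F$ would be a double zero, which is impossible. Thus $F>0$ and $\dot F>0$, and the claim follows.

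If $\ddot A\le0$ everywhere, both parts of (\ref{crit}) hold. Indeed, the integrand of (\ref{gamma}) is then nonnegative. On an interval $[y_1,y_0]$ that reaches the region $\ddot A<0$, its integral is equivalent to the squared $H^1$ norm, which controls $\chi(y_0)^2$.

The increasing solution is unique up to a factor if
\begin{equation}\label{div}
\int_{-\infty}^0e^{-A}|\ddot A|\,\dd y=\infty .
\end{equation}
To see this, note that $e^{-A}\dot F$ is positive and increasing near $-\infty$, hence bounded there. By (\ref{SL}), $e^{-A}|\ddot A|F$ is integrable there, so (\ref{div}) forces $F(-\infty)=0$. The constant Wronskian $e^{-A}(F_1\dot F_2-F_2\dot F_1)$ of two such solutions therefore vanishes.

The Gaussian $e^{2A}=e^{-\lambda y^2}$ has $\ddot A=-\lambda$ and satisfies (\ref{div}). With $u=\sqrt\lambda\,y$, Eq.~(\ref{F}) reads $F_{uu}+uF_u-3F=0$. Writing $E(u)=\int_{-\infty}^ue^{-s^2/2}\dd s$, one checks that it is solved by
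\begin{equation}\label{J}
F=J(u)\equiv\int_{-\infty}^u(u-s)^3e^{-s^2/2}\dd s=(u^3+3u)E(u)+(u^2+2)e^{-u^2/2}.
\end{equation}
The integral shows that $J_u>0$ and that $J$ runs from $0$ to $\infty$. Hence $U(F)$ is analytic for all $F>0$. From (\ref{R}) and (\ref{f}), the Lagrangian is
\begin{equation}\label{fG}
f=-8\lambda\Big[u^3(u^2+5)E(u)+(u^4+4u^2-2)e^{-u^2/2}\Big],\qquad u=\pm\sqrt{\frac{8\lambda-R}{20\lambda}} .
\end{equation}
As a check, $\dd f/\dd u=-40\lambda uJ=J\,\dd R/\dd u$. The mirror solution $J(-u)$ gives the same theory.

The general solution is $c_+J(u)+c_-J(-u)$. It is positive exactly when $c_\pm\ge0$ and they are not both zero. In \cite{HR} it is written as
\begin{equation}
F=c_1y(3+\lambda y^2)+c_2e^{-\lambda y^2/2}\,{}_1F_1\big(2;\tfrac12;\tfrac12\lambda y^2\big).
\end{equation}
Since $J(0)=2$ and $J_u(0)=3\sqrt{\pi/2}$, positivity means
\begin{equation}\label{ratio}
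c_2>0,\qquad |c_1|\le\sqrt{\pi\lambda/8}\;c_2 .
\end{equation}
A positive $F$ is monotonic exactly in the case of equality. The choice $c_2=0$ of \cite{HR} lies outside this range.

\section{Gravitational Fluctuations}\label{sec:tensor}
Let $F>0$, and put $b=aF^{1/3}$ and $\HH=b'/b$. For all branes in this paper, $z$ covers the whole real line.

Write a transverse traceless fluctuation of $\hat g_{\mu\nu}$ as $b^{-3/2}\psi(z)\epsilon_{\mu\nu}(x)$, with $(\hat\Box-2K)\epsilon_{\mu\nu}=m^2\epsilon_{\mu\nu}$. It obeys \cite{ZLY,Guo24}
\begin{equation}\label{tensor}
\Big(\partial_z+\frac32\HH\Big)\Big(-\partial_z+\frac32\HH\Big)\psi=m^2\psi .
\end{equation}
Both factors are regular on the whole line, so $m^2\ge0$. The zero mode $\psi=b^{3/2}$ is normalizable when the four-dimensional Planck mass
\begin{equation}\label{MP}
M_{\rm Pl}^2=\int b^3\dd z=\int e^{2A}F\,\dd y
\end{equation}
is finite.

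For a flat brane with an admissible warp function this is automatic, even though $F$ may grow without bound. In terms of $H=\dot b/b$, Eq.~(\ref{F}) can be written in the two forms
\begin{equation}\label{ric}
\dot H=-3H^2+7\dot AH-4\dot A^2,\qquad \Big(\frac1b\Big)''=\frac49\Big(\frac{F'}{F}\Big)^2\frac1b .
\end{equation}
For large $y$ we have $\dot A\le-k$ with some $k>0$. There $\dot H\le-4k^2$ whenever $H\ge0$, so $H$ becomes negative. In the same way, $H$ is positive for large negative $y$. By the second form, $1/b$ is a convex function of $z$, and we have just shown that its slope takes both signs. Hence $b$ is bounded, $b=O(1/|z|)$, and (\ref{MP}) converges.

For the Gaussian solution (\ref{J}), one integration by parts gives
\begin{equation}
M_{\rm Pl}^2=\frac1{\sqrt\lambda}\int\Big(\frac32u^2+4\Big)e^{-3u^2/2}\dd u=\frac32\sqrt{\frac{6\pi}{\lambda}} .
\end{equation}

In the vector sector, the $(\mu\nu)$ equation for the gauge-invariant transverse part $G_\mu$ of $a^{-2}\delta g_{\mu z}$ is $(b^3G_\mu)'=0$. This is the equation of \cite{Gio}, and $K$ does not enter it. The norm of such a mode is proportional to $\int b^{-3}\dd z$, which diverges when $b$ is bounded. There are therefore no normalizable vector modes.

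\section{Einstein Frame and Scalar Fluctuations}\label{sec:scalar}
The change of variables
\begin{equation}
\tilde g_{AB}=F^{2/3}g_{AB},\qquad\phi=\frac2{\sqrt3}\ln F,\qquad V=\frac{U}{2F^{5/3}}
\end{equation}
turns (\ref{action}) into Einstein gravity with a canonical scalar and potential $V$ \cite{BC,ZL}. It requires only $F>0$, so it is regular at branch points of $f$. The scale factor of $\tilde g$ is $b$, and the background satisfies
\begin{equation}\label{bg}
\phi'^2=3(\HH^2-\HH'-K),\qquad\phi''+3\HH\phi'=b^2V_\phi .
\end{equation}

In longitudinal gauge the perturbed metric is $b^2[(1+2\Psi)\hat g_{\mu\nu}\dd x^\mu\dd x^\nu+(1-4\Psi)\dd z^2]$. For $\hat\Box\Psi=m^2\Psi$, and wherever $\phi'\ne0$, the linearized equations reduce to (Eqs.~(40)--(42) of \cite{KKS})
\begin{align}
&\phi'\delta\phi=-3(\Psi'+2\HH\Psi),\label{con}\\
&\Psi''+\Big(3\HH-2\frac{\phi''}{\phi'}\Big)\Psi'+\Big(m^2+4\HH'-4\HH\frac{\phi''}{\phi'}+6K\Big)\Psi=0 .
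\end{align}
Following \cite{FK}, set $Y=b^2\Psi$. With (\ref{bg}), the second equation becomes
\begin{equation}\label{Y}
-(wY')'+qY=\sigma wY,\qquad w=\frac1{b\phi'^2},\quad q=\frac2{3b},\quad\sigma=m^2+4K .
\end{equation}
The first gives $P\equiv wY'=-b\,\delta\phi/(3\phi')$. The coefficient of the four-dimensional kinetic term defines the positive norm (compare \cite{KMP})
\begin{equation}
N[Y]=\frac19\int b^3\big(|\delta\phi|^2+6|\Psi|^2\big)\dd z=\int\big(w|Y'|^2+q|Y|^2\big)\dd z .
\end{equation}
By a \emph{mode} we mean a nonzero solution with regular $\Psi$ and $\delta\phi$ and with finite $N$. We allow $\phi'$ to have finitely many simple zeros. We first put the problem in variational form, which extends the argument of \cite{LS} to an infinite extra dimension and will also yield the bound needed in Section \ref{sec:ads}.

\paragraph{Behaviour at infinity.}
Consider a mode with $\sigma\ne0$, possibly complex. Beyond the last zero of $\phi'$,
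\begin{equation}\label{flux}
(\bar YP)'=w|Y'|^2+q|Y|^2-\sigma w|Y|^2 .
\end{equation}
Suppose that $I(z)=\int^zw|Y|^2$ diverges. Then $|\bar YP|\ge|\sigma|I/2$ for large $z$, that is,
\begin{equation}
\tfrac12|\sigma|\le\big(I'/I^2\big)^{1/2}\big(w|Y'|^2\big)^{1/2}.
\end{equation}
The right side is integrable by the Cauchy--Schwarz inequality, which is a contradiction. So $w|Y|^2$ is integrable at both ends. Let $\mathcal D$ be the space of locally absolutely continuous functions with this property and with finite $N$.

\paragraph{Behaviour at a turning point.}
Place a zero of $\phi'$ at $z=0$. Differentiating the second equation in (\ref{bg}) gives $\phi'''=-\HH\phi''$ there. Hence $w=w_0/z^2+O(1)$ with $w_0>0$, and there is no $1/z$ term. For $Y\in\mathcal D$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hold}
|Y(z)-Y(0)|\le CN[Y]^{1/2}|z|^{3/2}
\end{equation}
near $z=0$. The finite part
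\begin{equation}
B[Y]=\lim_{\epsilon\to0}\Big(\int_{|z|>\epsilon}w|Y|^2\dd z-\frac{2w_0}{\epsilon}|Y(0)|^2\Big)
\end{equation}
therefore exists. If there are several zeros, we make one such subtraction at each. We write $N(X,Y)$ and $B(X,Y)$ for the associated Hermitian forms.

Let $Y\in\mathcal D$ solve (\ref{Y}) away from the zeros. Integrating (\ref{Y}) with the help of (\ref{hold}) gives $P=\sigma w_0Y(0)/z+\beta_\pm+o(1)$ as $z\to0^\pm$. For any $X\in\mathcal D$, integration by parts then yields
\begin{equation}\label{parts}
N(X,Y)-\sigma B(X,Y)=-\bar X(0)(\beta_+-\beta_-),
\end{equation}
summed over the zeros. Infinity does not contribute, because $\bar XP$ is integrable there.

On each side of a zero, $(\Psi,\delta\phi,\delta\phi')$ solves the regular linear system formed by (\ref{con}) and the linearized Klein--Gordon equation. Since $\delta\phi=-3\phi'P/b$, the data from the two sides agree exactly when $\beta_+=\beta_-$. The modes with $\sigma\ne0$ are thus the nonzero $Y\in\mathcal D$ that satisfy
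\begin{equation}\label{weak}
N(X,Y)=\sigma B(X,Y)\qquad\text{for all }X\in\mathcal D .
\end{equation}
Taking $X=Y$ shows that $\sigma$ is real. There are now three cases of interest.

\paragraph{(a) No turning point.}
Here $B>0$, so (\ref{weak}) gives $\sigma>0$. If $b$ is bounded, $\sigma=0$ is excluded as well. In that case (\ref{flux}) shows that $w(|Y|^2)'$ is strictly increasing. Hence $|Y|$ grows towards at least one end, and $\int q|Y|^2$ diverges. The continuum also has $\sigma\ge0$, since the operator in (\ref{Y}) is regular and has the positive quadratic form $N$. For $K=0$ this amounts to the positivity of the conserved energy
\begin{equation}
\int\dd^3x\,\dd z\,\Big[w\big((\partial_tY)^2+(\vec\nabla Y)^2+Y'^2\big)+qY^2\Big].
\end{equation}

\paragraph{(b) At least one turning point.}
Take a smooth $Y$ with $0\le Y\le1$, equal to $1$ for $|z|\le\delta$ and to $0$ for $|z|\ge2\delta$. Then $B[Y]\le-w_0/\delta+O(\delta)$, which is negative for small $\delta$.

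Now minimize $B$ over $N\le1$. A minimizing sequence is bounded in $H^1$ on compact sets, so a subsequence converges locally uniformly to a function with $N\le1$. Near the zeros, the subtracted integrals are bounded and converge, by (\ref{hold}) and dominated convergence. Elsewhere the integrand is nonnegative and Fatou's lemma applies. The minimum is therefore attained. Its Euler--Lagrange equation is (\ref{weak}), so there is a mode with
\begin{equation}\label{min}
\frac1{\sigma_1}=\min_{\mathcal D}\frac BN<0 .
\end{equation}

\paragraph{(c) Exactly one turning point.}
Then $\sigma_1$ is the only negative eigenvalue. By (\ref{weak}), two modes with different negative eigenvalues would be orthogonal for both forms and would span a plane on which $B<0$. That plane would contain a nonzero $Y$ with $Y(0)=0$, for which $B>0$.

\medskip
We can now prove (I). Let $F>0$ be a flat vacuum solution with an admissible warp function. By (\ref{SL}), $e^{-A}\dot F$ is strictly increasing for large $|y|$, so the zeros of $\phi'$ lie in a bounded set. They are simple. At a double zero, uniqueness for the second equation in (\ref{bg}) would make $F$ constant, and (\ref{SL}) would give $\ddot A\equiv0$. The analysis above therefore applies, with $\sigma=m^2$.

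By (a), (b) and Section \ref{sec:tensor}, the brane is stable if and only if $\dot F$ has no zero, and the graviton is then its only normalizable massless mode. Section \ref{sec:model} showed that such an $F$ exists exactly under condition (\ref{crit}), and that it defines a theory. For the Gaussian, stability is equivalent to equality in (\ref{ratio}), which selects the theory (\ref{fG}). This proves (I).

The two solutions of \cite{ZL} have even $F$ and fall under (b). The factorization used there is built from $b^{3/2}\phi'/\HH$, which diverges like $z^{-2}$ at the centre. Their warp functions $A\propto-\ln\cosh ky$ are concave, so by (I) the same metrics are stable in other theories. For $A=-\ln\cosh ky$ one may take $F=\exp(\sqrt3\arctan\sinh ky)$, a member of the family found in \cite{LLW}.

\section{Flat Brane with a Single-Valued $f(R)$ Model}\label{sec:flat}
The branches in (I) arise because $R$ takes the same value on the two sides of the brane while $F$ does not. They disappear if the two sides use disjoint ranges of $R$. We arrange this by letting $\ddot A$ jump. Take $K=0$, $k>0$ and
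\begin{equation}\label{step}
\dot A=\begin{cases}k(1-\xi),&\xi=3e^{15ky},\quad y\le0,\\ k(\zeta-4),&\zeta=2e^{-ky},\quad y\ge0 .\end{cases}
\end{equation}
This function is continuous and decreases from $k$ to $-4k$. The curvature is bounded, and both ends are asymptotically $AdS_5$.

For $y<0$, Eq.~(\ref{F}) is $15\xi F_{\xi\xi}+(14+\xi)F_\xi-3F=0$. We choose the polynomial solution, so that
\begin{equation}
F=1+\frac{3\xi}{14}+\frac{3\xi^2}{406}+\frac{\xi^3}{17864},\qquad R=k^2\big[300-20(4-\xi)^2\big].
\end{equation}
For $y>0$, Eq.~(\ref{F}) is $\zeta F_{\zeta\zeta}+(\zeta-3)F_\zeta-3F=0$, and
\begin{equation}
F=C_1e^{-\zeta}+C_2(\zeta^3-3\zeta^2+6\zeta-6),\qquad R=k^2\big[8\zeta-20(4-\zeta)^2\big].
\end{equation}
We fix $C_1$ and $C_2$ by the continuity of $F$ and $\dot F$ at $y=0$. Both $F$ and $\dot F$ are positive for $y\le0$. By (\ref{SL}) they stay positive for $y>0$.

On the left, $R$ rises from $-20k^2$ to $280k^2$. It then jumps to $-64k^2$ and falls to $-320k^2$. On the closed ranges $0\le\xi\le3$ and $0\le\zeta\le2$, neither $R$ nor $F$ has a critical point (at $\zeta=0$ the equation gives $F_\zeta=-F$). Eq.~(\ref{f}) therefore defines a single-valued analytic $f(R)$, with $f_R=F>0$ and $f_{RR}\ne0$, on the two disjoint intervals
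\begin{equation}
[-320k^2,-64k^2]\qquad\text{and}\qquad[-20k^2,280k^2].
\end{equation}

To join them, let $F_*$ be the value of $F$ at $y=0$. By (\ref{U}), $U$ is continuous there, so $f(280k^2)-f(-64k^2)=344k^2F_*$. On the left $F<F_*$, so $f(280k^2)-f(-20k^2)<300k^2F_*$. It follows that $f(-20k^2)>f(-64k^2)$. Hence $f$ extends to a smooth function on the whole real line with $f_R>0$.

Both the metric and $F=f_R(R)$ have Lipschitz first derivatives. Every term of (\ref{eom}) is thus a locally bounded function, and (\ref{eom}) holds as a distribution with no source at $y=0$. The usual junction conditions ask for a continuous $R$ \cite{DSS,Sen}. We need less, because (\ref{eom}) involves derivatives of $R$ only through $F$, and $f_R$ has the same value at the two curvatures. The same freedom was used in \cite{AK} to glue two different theories.

We consider fluctuations that preserve this structure. There is one displaced interface, across which the induced metric, the extrinsic curvature, $F$ and its normal derivative are continuous. These conditions take the same form in the Einstein frame, and we linearize them as in \cite{DM}. For tensor modes they make $\psi$ and $\psi'$ continuous. Section \ref{sec:tensor} then applies unchanged, including the localization argument.

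For scalar modes, let $\delta z$ be the displacement in the longitudinal gauge of each side, and let brackets denote jumps. The induced metric, the trace-free part of the extrinsic curvature and the scalar field give, in turn,
\begin{equation}
[\Psi+\HH\,\delta z]=0,\qquad[\delta z]=0,\qquad[\delta\phi+\phi'\delta z]=0 .
\end{equation}
Since $\HH$ and $\phi'$ are continuous, so are $\Psi$ and $\delta\phi$, and hence $Y$ and $P$. The normal derivative of the scalar gives $[\delta\phi']+[\phi'']\delta z=0$. Here $[\phi'']\neq0$, because $[\ddot F]=-3F_*[\ddot A]\ne0$. This fixes $\delta z$, so the interface has no independent bending mode. Finally, $w$ and $q$ are continuous and positive, and case (a) of Section \ref{sec:scalar} applies. This proves (II).

\section{$AdS_4$ Brane with an Analytic $f(R)$ Model}\label{sec:ads}
If the metric is smooth and $Z_2$ symmetric and $f$ is single-valued, then $F$ is even and has a turning point. By (b), there is a mode with $\sigma_1<0$. For $K=-1$, however, $m^2=\sigma+4$, so this mode need not be a tachyon.

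Put $t=\tanh kz$ and $s=1-t^2$, and consider
\begin{equation}\label{ads}
a=\cosh^n(kz)\,e^{\nu t^2/2},\qquad F=\frac1{a\cosh^{3/2}(kz)},
\end{equation}
with
\begin{equation}\label{par}
\nu=2n+\frac{15}8,\qquad\frac1{k^2}=2n+\frac34,\qquad\frac38\le n<\frac34 .
\end{equation}
The function $\alpha=a'/a$ and its derivatives are
\begin{equation}
\alpha=kt(n+\nu s),\qquad\alpha'=k^2s(n-2\nu+3\nu s),\qquad\alpha''=-2k^3ts(n-2\nu+6\nu s).
\end{equation}
In the coordinate $z$, Eq.~(\ref{F}) is $F''-2\alpha F'+3(\alpha'-\alpha^2-1)F=0$. With $F'/F=-\alpha-\frac32kt$ it reduces to
\begin{equation}
2\alpha'+6kt\alpha+\tfrac94k^2t^2-\tfrac32k^2s=3 .
\end{equation}
The left side equals $k^2[6n+\frac94+(2\nu-4n-\frac{15}4)s]$, so the equation holds by (\ref{par}). Eqs.~(\ref{R}) and (\ref{f}) give the theory in parametric form,
\begin{equation}\label{fads}
R=-\frac4{a^2}\big(3+2\alpha'+3\alpha^2\big),\qquad f=-\frac{8F}{a^2}\Big(\alpha'+\alpha^2+\frac32kt\alpha\Big).
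\end{equation}

To see that $f$ is single-valued, we compute $R'=8a^{-2}[3\alpha^3+\alpha(3-\alpha')-\alpha'']$. As $\alpha'$ is convex in $s$, it is at most $k^2(n+\nu)$. Hence $3-\alpha'\ge k^2(3n+\frac38)\ge\frac32k^2$. Using $\nu\le7n$, we find
\begin{equation}
\frac{a^2R'}{8k^3t}\ge\frac32(n+\nu s)+2s(n-2\nu+6\nu s)\ge\frac32n+\nu\Big(12s^2-\frac52s\Big)\ge\frac32n-\frac{25}{192}\nu>0 .
\end{equation}
Now $R$, $F$ and $f$ are analytic functions of $t^2\in[0,1)$. The derivative of $R$ with respect to $t^2$ is positive and that of $F$ is negative. So (\ref{fads}) defines an analytic function $f(R)$ on a neighbourhood of the range $[R(0),0)$, with $f_R>0$ and $f_{RR}\ne0$. As $R\to0^-$ it behaves like $-|R|^{3/2+3/(4n)}$, which is $R^3$ for $n=\frac12$.

The curvature is bounded and tends to zero at infinity. Along a geodesic with affine parameter $\tau$, $(\dd y/\dd\tau)^2$ is a constant plus a constant multiple of $a^{-2}$. The projection to $AdS_4$ is a geodesic with affine parameter $\int a^{-2}\dd\tau$. Since $a\ge1$, the spacetime is geodesically complete.

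The warp function grows away from the brane, but $F$ decays fast enough to localize gravity:
\begin{equation}
b^3=\cosh^{2n-3/2}(kz)\,e^{\nu t^2}
\end{equation}
is integrable for $n<\frac34$. The graviton zero mode is therefore normalizable. The potential in (\ref{tensor}) tends to $k^2(\frac34-n)^2>0$, so the zero mode is isolated. This differs from the Karch--Randall brane, whose graviton is massive \cite{KR}. In Einstein--scalar gravity, massless gravitons on $AdS_4$ slices occur for walls between singularities \cite{Gremm2}. Our Einstein frame metric is also singular at its ends, but the metric $g$ of the $f(R)$ theory is not.

It remains to treat the scalar modes. With $v=n+\frac32+\nu s$ we have
\begin{equation}
\phi'=-\frac2{\sqrt3}ktv,\qquad\frac{\phi''}{\phi'}=\frac{ks}t-\frac{2k\nu ts}v,\qquad\HH=kt\Big(\frac23v-\frac32\Big).
\end{equation}
These functions tend exponentially to constants, so the continuum starts at the limiting value of $m^2=4+\frac14\HH^2+\frac23\phi'^2$, which exceeds $4$. There is exactly one turning point. By (c), the only eigenvalue below $4$ is $m^2=4+\sigma_1$. By (\ref{min}), it is positive if we can find one function in $\mathcal D$ with $N+4B<0$.

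Take $Y=\cosh^{-p}(kz)$ with $p=4/k^2=8n+3$. This function lies in $\mathcal D$. Near the centre $wY'=-4w_0/z+O(z)$, so the boundary term of an integration by parts cancels the subtraction in $4B$. We obtain
\begin{align}
N+4B&=\int wY\Big[-Y''+\Big(\HH+2\frac{\phi''}{\phi'}\Big)Y'+\Big(\frac23\phi'^2+4\Big)Y\Big]\dd z\nonumber\\
&=-4\int wY^2t^2\Big[p-\frac52-\frac{4\nu s}v+\frac23v-\frac{8v^2}{9p}\Big]\dd z .\label{trial}
\end{align}
For $n\ge\frac38$ we have $p\ge6$ and $v\le3n+\frac{27}8\le\frac34p$. The last two terms in the bracket thus have a nonnegative sum. Also $\nu<2(n+\frac32)$, which gives $4\nu s/v<\frac83$. The bracket therefore exceeds $6-\frac52-\frac83=\frac56$, and (\ref{trial}) is negative.

It follows that $1/\sigma_1<-\frac14$, so the lightest scalar has
\begin{equation}
0<m^2<4 .
\end{equation}
Every scalar mode has positive $m^2$, without any appeal to the Breitenlohner--Freedman bound. Together with Section \ref{sec:tensor}, this proves (III).

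\section{Conclusion}
We have determined which admissible warp functions are stable flat vacuum branes of $f(R)$ theories with branches. They include all concave ones, and they always localize gravity. For the Gaussian, stability fixes the ratio of the two integration constants of \cite{HR} to $c_1/c_2=\pm\sqrt{\pi\lambda/8}$. Any other ratio gives either a tachyon or a region with $F<0$. We have also found exact stable branes with a massless graviton in single-valued theories, both flat and $AdS_4$.

None of these branes is at once flat, smooth and a solution of a single-valued theory. The Gaussian brane needs two branches of $f$. The brane (\ref{step}) is a weak solution with a step in the curvature. The branes (\ref{ads}) are as wide as the $AdS_4$ radius, so they have no regime of flat Newtonian gravity. In the first and third cases $F$ tends to zero at one or both ends. All our stability statements are classical and linear, and nonlinear stability remains open.

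\end{document}
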